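\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Spf{Spf}
\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\Ubb}{\mathbb{U}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\Xfrak}{\mathfrak{X}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\Abf}{\mathbf{A}}
\newcommand{\Dbf}{\mathbf{D}}
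\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Drig}{\mathbf{D}^\dagger_{\rm rig}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\title[Crystabelline representations of fixed weight]{A local proof of the density of crystabelline representations of fixed weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hellmann and Schraen proved, using automorphic forms and patching, that the crystabelline representations of a given regular weight are Zariski-dense in the spectrum of a local Galois deformation ring with $p$ inverted. We give a short local proof. It rests on a maximum principle on the trianguline variety, which we obtain from an elementary estimate for the operator $\psi$ and from the dimension of the reduced Emerton--Gee stack. No hypothesis on $p$ or on the residual representation is needed.
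\end{abstract}
\maketitle

\section{Introduction}

Crystalline points are dense in the rigid generic fiber of a local deformation ring. This was shown in increasing generality by Colmez \cite{Colmez}, Kisin \cite{Kisin}, Chenevier \cite{Chenevier}, Nakamura \cite{Nakamura} and B\"ockle--Iyengar--Pa\v{s}k\=unas \cite{BIP2}. Their proofs are local, and they need infinitely many Hodge--Tate weights.

Hellmann and Schraen \cite{HS} showed that, for density in the \emph{scheme}, one may prescribe the weights and let an abelian inertial type vary instead. Their proof is global. It realizes the residual representation inside an automorphic one, and uses eigenvarieties, types, Taylor--Wiles--Kisin patching and a version of the infinite fern that keeps track of automorphy. Emerton and Pa\v{s}k\=unas \cite{EP} gave a second proof, based on the patched module $M_\infty$ and the patched eigenvariety of \cite{BHS1}. It was extended to all residual representations of dimension $d$ with $p\nmid 2d$ in \cite[\S 6]{BIP1}. We know of no other proof in arbitrary dimension.

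In this note we remove the global part of the argument altogether. Let $K$ be a finite extension of $\Q_p$ and let $\bar\rho:\Gcal_K\to\GL_d(\Fbb)$ be a continuous representation over a finite field of characteristic $p$, with framed deformation ring $R$. Let ${\bf k}=(k_{\sigma,i})\in\prod_{\sigma:K\hookrightarrow\bar\Q_p}\Z^d$ be a regular weight, ordered so that $k_{\sigma,1}>\dots>k_{\sigma,d}$ for all $\sigma$.

\begin{theo}\label{main}
The crystabelline points of labeled Hodge--Tate weight ${\bf k}$ are Zariski-dense in $\Spec R[1/p]$. If $\bar\rho$ is absolutely irreducible, with universal deformation ring $R_{\bar\rho}$, the same holds in $\Spec R_{\bar\rho}[1/p]$.
\end{theo}

The main theorem of \cite{HS} is the case where $\bar\rho$ is absolutely irreducible, $\bar\rho\not\cong\bar\rho(1)$ and $p\nmid 2d$.

The proof takes place on the trianguline variety $X$, whose points are pairs $(\rho,\delta)$ of a lift of $\bar\rho$ and a $d$-tuple of characters of $K^\times$. It has a map $\omega$ to the weight space $\Wcal^d$, and it carries the invertible function $u=\prod_{i=1}^d(\delta_1\cdots\delta_i)(\varpi)$, where $\varpi$ is a uniformizer of $K$. This function is the local counterpart of the $U_p$-eigenvalue, and $|u|\le1$. In section \ref{characters} we define a set $\Sigma\subset\Wcal^d$ of twists of ${\bf k}$ by characters of finite order.

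\begin{theo}\label{maximum}
For every $f\in R$ the function $|fu|$ has the same supremum on $\omega^{-1}(\Sigma)$ as on $X$.
\end{theo}

This quickly gives Theorem \ref{main}. A point of $\omega^{-1}(\Sigma)$ that is not crystabelline of weight ${\bf k}$ has a companion point, with the same $\rho$, at which $|u|$ is larger by a factor of at least $|\varpi|^{-1}$. So if $f$ vanishes at the crystabelline points of weight ${\bf k}$, then $\sup|fu|\le|\varpi|\sup|fu|$, and $f$ vanishes on all of $X$. No components of $X$ have to be singled out, and we can therefore quote the density of crystalline points as it stands.

To prove Theorem \ref{maximum} we show that $1/fu$ is a root of a Fredholm series. The required finiteness comes from the following statement. Put
\[m=d^2+[K:\Q_p]\tfrac{d(d-1)}2 .\]

\begin{theo}\label{bounded}
There is an ideal $J\subset R$ with $p\in J$ and $\dim R/J=m$ such that, for every affinoid $\Omega\subset\Wcal^d$,
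\[\sup\{|g(x)| : g\in J,\ x\in\omega^{-1}(\Omega)\}<1.\]
\end{theo}

Besides standard $p$-adic Hodge theory and the theory of $(\phi,\Gamma)$-modules in families \cite{KL,KPX}, we quote two theorems. One is the density of crystalline points of varying weight; under the hypotheses of \cite{HS}, Nakamura's earlier version suffices. The other is the dimension formula of Emerton and Gee \cite{EG}, which provides $J$. Both have local proofs.

Several ideas have precedents. The Fredholm series imitates the structure of the eigencurve \cite{CM} and of the patched eigenvariety \cite{BHS1}, with parameters of $R/J$ in the role of the patching variables. The use of companion points is a Galois-theoretic form of Coleman's classicality argument \cite{Coleman}. The density of characters of finite order is also at the root of \cite{HS}. Theorem \ref{bounded} is a local analogue of Pan's result \cite{Pan} that the Hecke eigensystems of overconvergent modular forms of all integral weights stay in a bounded region. Its proof starts from the computation by which Cherbonnier and Colmez \cite{CC} invert $\gamma-1$ on the kernel of $\psi$, and is in the spirit of the effective bounds of Dwork and Robba \cite{DR}.

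\bigskip

{\bf Notations:} For a finite extension $F$ of $\Q_p$ we write $\Gcal_F$ for its absolute Galois group, $\Hcal_F$ for the kernel of the cyclotomic character $\varepsilon$, and $\Gamma_F=\Gcal_F/\Hcal_F$. The Hodge--Tate weight of $\varepsilon$ is $1$, and $\varpi$ corresponds to a geometric Frobenius. Enlarging the coefficients does not affect Theorem \ref{main}, so we work over a finite extension $L$ of $\Q_p$ with residue field $\Fbb$ that contains all conjugates of $K$. We put $\Xfrak=(\Spf R)^{\rm rig}$ and write $\Ubb$ for the open unit disc. Points of rigid spaces are $\bar\Q_p$-points, and the field of coefficients $L'$ of a point is enlarged whenever convenient.

\section{The trianguline variety}

\subsection{The characters}\label{characters}
Let $\Tcal$ and $\Wcal$ be the rigid spaces of continuous characters of $K^\times$ and $\Ocal_K^\times$. For ${\bf a}=(a_\sigma)\in\prod_\sigma\Z$ let $z^{\bf a}$ be the \emph{algebraic} character $z\mapsto\prod_\sigma\sigma(z)^{a_\sigma}$. For $\eta\in\Tcal(L')$ let $\hat\eta$ be the character of $\Gcal_K$ that agrees with $\eta$ on $\Ocal_K^\times$ and is trivial on $\varpi$. The $(\phi,\Gamma)$-module $\Rcal(\eta)$ of rank one over the Robba ring is obtained from $\Drig(\hat\eta)$ by multiplying $\phi$ by a constant in $(L'\otimes K_0)^\times$, where $K_0$ is the maximal unramified subfield of $K$. By \cite[Proposition 6.2.8]{KPX},
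\begin{equation}\label{cohom}
\begin{aligned}
H^0(\Rcal(\eta))\neq0&\iff\eta=z^{-{\bf a}}\text{ for some }{\bf a}\ge0,\\
H^2(\Rcal(\eta))\neq0&\iff\eta=\varepsilon z^{\bf a}\text{ for some }{\bf a}\ge0.
\end{aligned}
\end{equation}
We call $\delta\in\Tcal^d$ \emph{regular} if no $\delta_i/\delta_j$ with $i\neq j$ is of either form. This is a Zariski-open condition.

Write $\Ocal_K^\times$ as the product of its torsion subgroup and a free $\Z_p$-module with basis $g_1,\dots,g_{[K:\Q_p]}$. For $\delta\in\Wcal^d$ put
\[\chi_i=\delta_i\cdot z^{-(k_{\sigma,i})_\sigma},\qquad w_{ij}=\chi_i(g_j)-1 .\]
The $w_{ij}$ identify each of the finitely many components of $\Wcal^d$ with $\Ubb^{d[K:\Q_p]}$. Let $\Sigma\subset\Wcal^d$ be the set of points at which the $1+w_{ij}$ are roots of unity of pairwise distinct orders $>1$. These orders are powers of $p$. Hence at a point of $\Sigma$ the products $\prod_{i\in I}\chi_i$, for $I\subset\{1,\dots,d\}$, are pairwise distinct characters of finite order. As an algebraic character of finite order is trivial, no two of them differ by an algebraic character.

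\subsection{The space $X$}
A representation $\rho$ is \emph{trianguline of parameter $\delta$} if $\Drig(\rho)$ has an increasing filtration with graded pieces $\Rcal(\delta_1),\dots,\Rcal(\delta_d)$. Let $X^{\rm reg}\subset\Xfrak\times\Tcal^d$ be the set of such pairs $(\rho,\delta)$ with $\delta$ regular, and let $X$ be its reduced Zariski closure. Restriction of characters defines $\omega:X\to\Wcal^d$. The functions $u_i=(\delta_1\cdots\delta_i)(\varpi)$ identify $\Tcal^d$ with $\Wcal^d\times\Gbb_m^d$, and $u=u_1\cdots u_d$.

The next proposition is well known; see \cite{Chenevier}, \cite{HS} and \cite[\S2.2]{BHS1}. We recall how it follows from the general theory.

\begin{prop}\label{basic}
{\rm (i)} Every irreducible component of $X$ has dimension at least $m+d[K:\Q_p]$.

\noindent{\rm (ii)} If $(\rho,\delta)\in X$, then $\rho$ is trianguline of a parameter $\delta'$ such that all $\delta_i'/\delta_i$ are algebraic.

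\noindent{\rm (iii)} If $(\rho,\delta)\in X$, there is a non-zero map $\Rcal(\delta_1\cdots\delta_i)\to\bigwedge^i\Drig(\rho)$ for each $i$. In particular $|u_i|\le1$ on $X$.
\end{prop}

\begin{proof}
(i) It is enough to bound the dimension at a point $x=(\rho,\delta)\in X^{\rm reg}$. Over an affinoid neighborhood of $\delta$ consisting of regular parameters, form the universal successive extension of the $\Rcal(\delta_i)$. At the $i$-th step $H^0$ and $H^2$ vanish at all points by \eqref{cohom}, so the extension classes form a vector bundle of rank $(i-1)[K:\Q_p]$ by \cite[Theorem 4.4.5]{KPX}. We get a smooth space of dimension $d+[K:\Q_p]d(d+1)/2$ that classifies triangulated modules with trivialized graded pieces. Near a point given by $\rho$, the universal module comes from a family of Galois representations \cite[Theorem 0.2]{KL}. The choice of a basis of this family adds $d^2$ to the dimension. After shrinking we obtain a morphism to $X$ with $x$ in its image. As $\rho$ has only one triangulation of parameter $\delta$, the fiber over $x$ is parametrized by the $d$ trivializations and has dimension at most $d$.

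(ii) By \eqref{cohom} the points of $X^{\rm reg}$ are strictly trianguline, so this is \cite[Theorem 6.3.13]{KPX}.

(iii) By duality, the existence of such a map is the non-vanishing of an $H^2$. This is a Zariski-closed condition \cite[Theorem 4.4.5]{KPX}, and it holds on $X^{\rm reg}$. The inequality follows because $\bigwedge^i\Drig(\rho)$ is \'etale.
\end{proof}

\subsection{The fibers over $\Sigma$}

\begin{lem}\label{companion}
Let $x=(\rho,\delta)\in\omega^{-1}(\Sigma)$. Either $\rho$ is crystabelline of weight ${\bf k}$, or there is a point $x'=(\rho,\delta')\in X$ with $|u(x)|\le|\varpi|\,|u(x')|$.
\end{lem}

\begin{proof}
Take $\delta'$ as in Proposition \ref{basic}\,(ii). For $i\ne j$ the restriction of $\delta'_i/\delta'_j$ to $\Ocal_K^\times$ is not algebraic. So $\delta'$ is regular and $x'=(\rho,\delta')$ lies in $X$. The module $\bigwedge^i\Drig(\rho)$ is a successive extension of the $\Rcal(\prod_{j\in I}\delta_j')$ with $|I|=i$. By Proposition \ref{basic}\,(iii) and \eqref{cohom},
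\[\delta_1\cdots\delta_i=z^{{\bf a}_i}\prod\nolimits_{j\in I}\delta'_j\]
for some $I$ and some ${\bf a}_i\ge0$. Since $\omega(x)\in\Sigma$, we have $I=\{1,\dots,i\}$. If some ${\bf a}_i$ is non-zero, then $|u(x)|\le|\varpi|\,|u(x')|$.

Otherwise $\delta'=\delta$, and we use the usual argument for dominant parameters. The triangulation induces a $\Gcal_K$-stable filtration on $B_{\rm dR}^+\otimes_{K,\sigma}\rho$ with graded pieces $t^{k_{\sigma,i}}B_{\rm dR}^+\otimes_{K,\sigma}L'$. It splits, since $H^1(\Gcal_K,t^jB^+_{\rm dR})=0$ for $j>0$. Thus $\rho$ is de Rham of weight ${\bf k}$, and hence potentially semi-stable \cite{Berger}. Inertia acts on its Weil--Deligne representation by the pairwise distinct characters $\chi_i$ of $\Ocal_K^\times$. The monodromy operator is nilpotent and commutes with inertia, so it vanishes. Hence $\rho$ is crystabelline.
\end{proof}

\section{Application of the Emerton--Gee stack}

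In this section we prove Theorem \ref{bounded}. We show that trianguline representations of bounded weight satisfy a uniform condition modulo $p$, and that families satisfying this condition are algebraic.

\subsection{The operator $\theta$}\label{operator}
Let $F$ be a finite extension of $K$. We use the usual rings $\Ebf_F\supset\Fbb_p(\!(T)\!)$ and $\Abf_F^\dagger\subset\Abf^\dagger$ of the cyclotomic tower, and the functors $\Dbf_F$ and $\Dbf_F^\dagger$; see \cite{CC}. An element of a $(\phi,\Gamma_F)$-module is uniquely of the form $x=\sum_{a=0}^{p-1}(1+T)^a\phi(x_a)$, and $\psi(x)=x_0$. For $n$ large let $\gamma\in\Gamma_F$ be the element with $\varepsilon(\gamma)=1+p^n$, and put
\[\theta=\big((1+T)^{p^n}-1\big)^{-1}(\gamma-1).\]
This is a difference quotient approximating $(1+T)\frac{d}{dT}$.

For a representation $W$ of $\Gcal_F$ on a finite $\Fbb_p$-vector space, $\Dbf_F^+(W)=(\Ocal_{\Ebf_F^{\rm sep}}\otimes W)^{\Hcal_F}$ is a $\Gamma_F$-stable lattice in $\Dbf_F(W)$. It contains $x$ if and only if it contains $\phi(x)$.

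\begin{defn}
We say that $W$ is \emph{$(n,h)$-bounded} if for every bounded subset $S\subset\Dbf_F(W)$ there is an $l_0$ such that
\[T^h\theta^j\psi^l(S)\subset\Dbf_F^+(W)\qquad\text{for all }l\ge l_0\text{ and }j\ge0.\]
\end{defn}

This property passes to finite direct sums, subrepresentations and quotients. A representation of $\Gcal_K$ has it if its restriction to $\Gcal_F$ does.

We now fix $F$ and choose $n$. Let $Y\in\Abf_F^\dagger$ lift a uniformizer of $\Ebf_F$. Let $v_T$ be the valuation of $\Ebf_F$ with $v_T(T)=1$, and write $v_T(Y)=1/e$. The Robba ring $\Rcal$ of $F$ with coefficients in $L'$ consists of Laurent series $x=\sum a_iY^i$ with $a_i\in L'\otimes F'$, for a finite unramified extension $F'$ of $\Q_p$. For $s>0$ put
\[v_s(x)=\inf\nolimits_i\big(v_p(a_i)/s+i/e\big),\]
where $v_p$ is the minimum of the valuations on the factors of $L'\otimes F'$. Let $\Rcal^r$ be the ring of series with $v_s>-\infty$ for all $s<r$. It is a finite product of domains, and $v_s$ is a valuation on each factor. So $v_s$ extends, factor by factor, to the total ring of fractions $\Fcal^r$. If $x\in\Abf_F^\dagger$, then $v_s(x)$ is bounded below as $s\to0$, and it is eventually equal to $v_T(x\bmod p)$ if $p\nmid x$.

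There are constants $n\geq 1$, $c\ge0$ and $r_0>0$, independent of $L'$, such that $\gamma$ fixes $F'$ and the following hold for $0<s<r\le r_0$.
\begin{enumerate}
\item[(a)] For $x\in\Rcal^r$ we have $v_s(\gamma x-x)\ge v_s(x)+p^{n-1}+1$.
\item[(b)] For $0\le i\le n$ the element $(1+T)^{p^i}-1$ is a unit of $\Rcal^r$ with $v_s=p^i$ on each factor.
\item[(c)] For $x\in\Rcal^r$ we have $v_{s/p}(\phi x)=pv_s(x)$. Every $x\in\Rcal^{r/p}$ has components $x_a\in\Rcal^r$, and $v_{s/p}(\phi x_a)\ge v_{s/p}(x)-c$.
\end{enumerate}
Indeed, in $\Ebf_F$ we have $v_T(\gamma T-T)=p^n$. As $\Ebf_F$ is separable over $\Fbb_p(\!(T)\!)$, this gives $v_T(\gamma Y-Y)=p^n-v_T(dT/dY)$ for large $n$. So (a) and (b) hold if we first take $n$ large and then $r_0$ small. For (c), note that $v_s(\phi(Y)/Y^p-1)>0$ for small $s$. This gives the first formula, and shows that $1,Y,\dots,Y^{p-1}$ is an orthogonal basis of $\Rcal^{r/p}$ over $\phi(\Rcal^r)$. It differs from the basis of the $(1+T)^a$ by a matrix in $\GL_p(\phi(\Abf_F^\dagger))$.

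The same statements hold for $\Fcal^r$. For (c) one uses that denominators in $\Fcal^{r/p}$ can be taken in $\phi(\Rcal^r)$.

Given a basis of a $(\phi,\Gamma_F)$-module over $\Rcal$, we define $v_s$ on the module as the minimum over the coordinates. For $r\le r_0/p$ we call the basis \emph{$r$-good} if the matrices $P$ of $\phi$ and $G$ of $\gamma$ satisfy $v_s(P-1)\ge p^n$ and $v_s(G-1)\ge p^n$ for all $s<pr$.

\begin{lem}\label{good}
Let $x$ lie in the $\Fcal^r$-span of an $r$-good basis, and let $s<r$. Then $v_s(\theta^jx)\ge v_s(x)-c$ for all $j\ge0$, and $\theta^{j!}x$ tends to $x-\phi\psi(x)$ for $v_s$.
\end{lem}

\begin{proof}
The matrices $P$ and $G$ are so close to $1$ that (a) and (c) hold for the module as well. With $T'=(1+T)^{p^{n-1}}-1$ one computes
\[\theta\big((1+T)^a\phi(y)\big)=(1+T)^a\phi(\theta_ay),\qquad \theta_ay=\frac{(1+T')^a-1}{T'}\,\gamma y+\frac{\gamma y-y}{T'} .\]
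By (a) and (b), the operator $\theta_a-a$ raises $v_{ps}$ by at least $1$. Hence no power of $\theta_a$ lowers $v_{ps}$, and $\theta_a^{j!}$ tends to $0$ for $a=0$ and to $1$ for $0<a<p$. Apply this to the components $x_a$ and use (c).
\end{proof}

\begin{lem}\label{rankone}
After decreasing $r_0$, independently of $L'$, the module $\Drig(\eta)$ has an $r_0/p$-good basis for every continuous character $\eta:\Gcal_F\to1+p^2\Ocal_{L'}$.
\end{lem}

\begin{proof}
Fix a basis $(\lambda_\nu)$ of the finite free $\Z_p$-module $\Hom_{\rm cont}(\Gcal_F,\Z_p)$ and a lift $\tilde\gamma\in\Gcal_F$ of $\gamma$. The extension of $\Z_p$ by $\Z_p$ given by $\lambda_\nu$ is overconvergent \cite{CC}. So there is $\xi_\nu\in\Abf^\dagger$ with $g\xi_\nu=\xi_\nu-\lambda_\nu(g)$ for $g\in\Hcal_F$. The elements $\alpha_\nu=\phi\xi_\nu-\xi_\nu$ and $\beta_\nu=\tilde\gamma\xi_\nu-\xi_\nu+\lambda_\nu(\tilde\gamma)$ lie in $\Abf_F^\dagger$. Choose $r_0\le p^{-n}$ so that they satisfy $v_s>-1/s$ for $s<r_0$.

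Now write $\eta=\exp(\sum c_\nu\lambda_\nu)$ with $c_\nu\in p^2\Ocal_{L'}$. Then $\exp(\sum c_\nu\xi_\nu)$ is a basis of $\Dbf_F^\dagger(\eta)$, with $P=\exp(\sum c_\nu\alpha_\nu)$ and $G=\exp(\sum c_\nu\beta_\nu)$. Both exponents have $v_s>1/s=v_s(p)$, and so do $P-1$ and $G-1$.
\end{proof}

\subsection{A boundedness result for trianguline representations}
Extension classes will never have to be estimated, because of the following observation.

\begin{lem}\label{flag}
Let $M$ be a vector space of dimension at most $d$ over a valued field, with a compatible valuation $w$. Let $\theta$ be an additive endomorphism of $M$ that preserves a complete flag, and let $c,c'\ge0$. Assume that $\theta$ lowers $w$ by at most $c'$, and that on each graded piece the powers of $\theta$ lower valuations by at most $c$. Then the powers of $\theta$ lower $w$ by at most $d(c+c')$.
\end{lem}

Two valuations on a line differ by a constant, so the hypothesis on a graded piece can be checked with any one of them.

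\begin{proof}
Let $M'$ be the hyperplane of the flag, let $x\in M$ and let $\epsilon>0$. Using the quotient valuation on $M/M'$, choose $x_j\equiv\theta^jx \bmod M'$ with $x_0=x$ and $w(x_j)\ge w(x)-c-\epsilon$. Then
\[\theta^jx=x_j+\sum\nolimits_{i<j}\theta^{j-1-i}(\theta x_i-x_{i+1}).\]
Each $\theta x_i-x_{i+1}$ lies in $M'$ and has valuation at least $w(x)-c-c'-\epsilon$. We conclude by induction on $d$.
\end{proof}

\begin{prop}\label{estimate}
Let $U\subset\Ocal_K^\times$ be an open subgroup. There are integers $n$ and $h$ with the following property. If $\rho:\Gcal_K\to\GL_d(\Ocal_{L'})$ is a lift of $\bar\rho$, for any $L'$, which is trianguline of a parameter $\delta$ with $\delta_i(U)\subset1+p^2\Ocal_{L'}$ for all $i$, then $\rho/p$ is $(n,h)$-bounded.
\end{prop}

\begin{proof}
Choose $F$ to split $\bar\rho$ and to contain the abelian extension of $K$ with norm group $U\varpi^\Z$. Then $\hat\delta_i(\Gcal_F)\subset1+p^2\Ocal_{L'}$. Take $n$, $c$ and $r_0$ as in section \ref{operator}, and put
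\[C=d(c+p^n),\qquad h=\lceil 2C+2+2p/r_0\rceil .\]
None of these depends on $\rho$.

Let $D$ be the $(\phi,\Gamma_F)$-module of $\rho|_{\Gcal_F}$ over $\Rcal$. As $\bar\rho|_{\Gcal_F}$ is trivial, $\Dbf_F^\dagger(\rho)$ has a basis $b_1,\dots,b_d$ in which $\phi$ and $\gamma$ have matrices congruent to $1$ modulo the maximal ideal of $\Ocal_{L'}$. We use this basis to define $v_s$ on $D$, and put $D^r=\bigoplus\Rcal^rb_i$. Let $e_1,\dots,e_d$ be a basis of $D$ that is adapted to the triangulation and lifts the bases of the graded pieces given by Lemma \ref{rankone}. If $r$ is small enough, depending on $\rho$, then $(b_i)$ is $r$-good and $(e_i)$ is a basis of $D^r$. Fix such an $r$, and let $s<r$.

For $l\ge0$ put
\[D_l=\{y\in D:\phi^ly\in D^r\},\qquad w_l(y)=p^{-l}v_s(\phi^ly).\]
Assume that $p^{l+1}r\le r_0$. We claim that
\begin{equation}\label{powers}
w_l(\theta^jy)\ge w_l(y)-C\qquad\text{for all }y\in D_l\text{ and }j\ge0 .
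\end{equation}
By (b) and (c), $D_l$ is a $\theta$-stable module over $\Rcal^{p^lr}$, and on each factor $w_l$ is compatible with the valuation $v_{p^ls}$. As $\gamma$ is an isometry for $w_l$, the operator $\theta$ lowers $w_l$ by at most $p^n$. In the $i$-th graded piece of $D$, the vector $\phi^l(e_i)$ is $e_i$ times a unit of $\Rcal^r$. So by (c) the $i$-th graded piece of $D_l$ is contained in $\Rcal^{p^lr}e_i$. On $\Fcal^{p^lr}e_i$ the powers of $\theta$ lower $v_{p^ls}$ by at most $c$, by Lemmas \ref{good} and \ref{rankone}; the constant by which $\phi$ has been multiplied does not affect $\theta$. Now \eqref{powers} follows from Lemma \ref{flag}, applied to $D_l\otimes\Fcal^{p^lr}$ one factor at a time.

By Lemma \ref{good}, applied to $(b_i)$, the sequence $\theta^{j!}y$ tends to $y-\phi\psi(y)$ for $v_{s'}$ when $s'$ is small. After applying $\phi^l$ we still have convergence of each Laurent coefficient of each coordinate. A lower bound for $v_s$ is a condition on the individual coefficients, so \eqref{powers} passes to the limit, for all $s<r$. Thus
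\[\psi(D_l)\subset D_{l+1}\qquad\text{and}\qquad p\,w_{l+1}(\psi y)\ge w_l(y)-C .\]
We iterate this and use \eqref{powers} once more. For $y\in D^r$, $j\geq 0$ and $p^{l+1}r\le r_0$ we get
\begin{equation}\label{iterate}
v_s(\phi^l\theta^j\psi^ly)\ge v_s(y)-2Cp^l .
\end{equation}

Let $S$ be a bounded subset of $\Dbf_F(\rho/p)=\Dbf^\dagger_F(\rho)/p$. There is an $N\geq 0$ such that each $\bar y\in S$ has a lift $y\in\Dbf_F^\dagger(\rho)$ whose coordinates involve no $Y^i$ with $i<-N$. Then $v_s(y)\ge-N$ for all $s$. For $l$ large we have $p^l\ge N$, and we may take $r=r_0/p^{l+1}$ and $s=r/2$. The coordinates of $\phi^l\theta^j\psi^ly$ have integral coefficients. By \eqref{iterate}, a term $a_iY^i$ in them with $a_i\not\equiv0\bmod p$ satisfies
\[i/e\ \ge\ -N-2Cp^l-1/s\ \ge\ -(h-1)p^l .\]
So $\phi^l(T^h\theta^j\psi^l\bar y)$ lies in $T^{p^l}$ times the lattice spanned by the $b_i$ modulo $p$. For $l$ large this is contained in $\Dbf^+_F(\rho/p)$, and then $T^h\theta^j\psi^l\bar y\in\Dbf_F^+(\rho/p)$.
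\end{proof}

\subsection{A boundedness result for the trianguline variety}
Write $\Ebf_K=k'(\!(Y)\!)$. For an $\Fbb$-algebra $A$, an $A$-point of the Emerton--Gee stack $\Xcal_d$ is a projective \'etale $(\phi,\Gamma_K)$-module of rank $d$ over $(k'\otimes_{\Fbb_p}A)(\!(Y)\!)$ on which $\Gamma_K$ acts continuously for the $Y$-adic topology.\footnote{In \cite{EG} the cyclotomic $\Z_p$-extension is used in place of $K(\mu_{p^\infty})$. The two descriptions are equivalent by Galois descent.} We use the following results \cite[Theorem 1.2.1 and \S3.6]{EG}.

The stack $\Xcal_d$ is a formal algebraic stack. Its underlying reduced substack $\Xcal_{d,\rm red}$ is algebraic, of finite type over $\Fbb$, and equidimensional of dimension $[K:\Q_p]d(d-1)/2$. The functor $\Dbf_K$ defines a versal morphism $\Spf R\to\Xcal_d$ of relative dimension $d^2$, the product $\Spf R\times_{\Xcal_d}\Spf R$ being a completion of $\GL_d$ over $R$. Consequently
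\[\Spf R\times_{\Xcal_d}\Xcal_{d,\rm red}=\Spf R/J\]
for an ideal $J$ with $p\in J$ and $\dim R/J=m$.

The next lemma is a limit argument for lattices of bounded height, of the kind used in \cite[\S1]{Kisinpst}.

\begin{lem}\label{algebraic}
Let $A=\Fbb'[\![\pi]\!]$ with $\Fbb'$ finite over $\Fbb$, and let $R\to A$ be a local homomorphism, corresponding to a lift $\rho_A$. If $\rho_A/\pi^i$ is $(n,h)$-bounded for all $i$, with $n$ and $h$ fixed, then $J$ maps to $0$ in $A$.
\end{lem}

\begin{proof}
Put $M_i=\Dbf_K(\rho_A/\pi^i)$. It is enough to find an $A$-point $M$ of $\Xcal_d$ with $M/\pi^i\cong M_i$ for all $i$. Indeed $A$ is reduced, so such a point factors through $\Xcal_{d,\rm red}$.

Put $M_i^+=\Dbf^+_K(\rho_A/\pi^i)$ and $\Mfrak=\varprojlim M_i^+$. As $\Dbf_K^+$ is left exact, $\Mfrak/\pi$ embeds into $M_1^+$. Let $x\in M_1^+$. The elements $\phi^l(x)$ have lifts $x_l$ in a bounded subset of $M_i$, and for large $l$ the element $T^h\psi^l(x_l)$ is a lift of $T^hx$ to $M_i^+$. Since the $M_i^+$ are compact, $T^hx$ lifts to $\Mfrak$. Thus $\Mfrak/\pi$ is a lattice in $M_1$, and so it is free of rank $d$ over $(k'\otimes\Fbb')[\![Y]\!]$. A lift of a basis is a basis of $\Mfrak$ over $(k'\otimes A)[\![Y]\!]$ and gives a basis of each $M_i$. Hence $M=\Mfrak[1/T]$ is free of rank $d$, and $M/\pi^i=M_i$.

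For $x\in\Mfrak$ we have $x=\psi^l(\phi^lx)$ and $\psi x=\psi^l(\phi^{l-1}x)$. So $\psi(\Mfrak)$ and all $\theta^j(\Mfrak)$ lie in $T^{-h}\Mfrak$. The first inclusion and the formula $x=\sum_a(1+T)^a\phi\psi((1+T)^{-a}x)$ show that $M$ is \'etale. In characteristic $p$ we have $\gamma-1=T^{p^n}\theta$, and $\gamma-1$ maps $T^j\Fbb_p[\![T]\!]$ into $T^{j+1}\Fbb_p[\![T]\!]$. By the Leibniz rule and induction, $(\gamma-1)^j\in\sum_{i\le j}T^j\Fbb_p[\![T]\!]\,\theta^i$. The second inclusion therefore gives
\[(\gamma^{p^j}-1)\Mfrak\subset T^{p^j-h}\Mfrak .\]
So the kernel of the action of $\Gamma_K$ on $\Mfrak/T^N$, which is a closed subgroup, contains a power of $\gamma$ and is open. Thus the action on $M$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
There is an open subgroup $U\subset1+p^2\Ocal_K$ on which all characters occurring in $\Omega$ are congruent to $1$ modulo $p^2$. The same then holds for their algebraic twists. By Propositions \ref{basic}\,(ii) and \ref{estimate} there are $n$ and $h$ such that $\rho/p$ is $(n,h)$-bounded for all $(\rho,\delta)\in\omega^{-1}(\Omega)$.

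For $x\in\omega^{-1}(\Omega)$ consider the open ideal $I_x=\{g\in R:|g(x)|\le|p|\}$, and put $I=\bigcap_xI_x$. Since $R$ is compact, an open ideal containing $I$ contains a finite intersection of the $I_x$. So the lift of $\bar\rho$ given by a continuous map from $R/I$ to a finite ring is, as an $\Fbb_p[\Gcal_K]$-module, a subquotient of a finite direct sum of such representations $\rho/p$. It is therefore $(n,h)$-bounded.

Every prime $\mathfrak p\supset I$ with $\dim R/\mathfrak p\le1$ is the kernel of a local map to some $\Fbb'[\![\pi]\!]$, so it contains $J$ by Lemma \ref{algebraic}. The intersection of these primes is $\sqrt I$, because the punctured spectrum of a noetherian local ring is Jacobson. Hence $J^N\subset I$ for some $N\geq 1$, and the supremum in question is at most $|p|^{1/N}$.
\end{proof}

\section{The main theorem}

\subsection{A maximum principle}

\begin{proof}[Proof of Theorem \ref{maximum}]
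Choose $a_1,\dots,a_m\in\mfrak_R$ lifting a system of parameters of $R/J$, and put
\[\beta=(a_1,\dots,a_m,\omega):X\longrightarrow B=\Ubb^m\times\Wcal^d .\]
Let $X_f\subset X$ be the locus where $f\neq0$, and let $y$ be the coordinate on $\Abb^1$. We first show that
\[(\beta,1/fu):X_f\longrightarrow B\times\Abb^1\]
is finite. Together with the projection to $\Xfrak$ and the $u_i$, this map identifies $X_f$ with a closed subspace of $B\times\Abb^1\times\Xfrak\times\Abb^d$, since the equation $yfu_1\cdots u_d=1$ forces $f$ and the $u_i$ to be invertible. Generators of $\mfrak_R$ embed $\Xfrak$ as a closed subspace of an open polydisc. On the preimage of an affinoid $V\subset B\times\Abb^1$, the $a_i$ and, by Theorem \ref{bounded}, the elements of $J$ are bounded by a constant less than $1$. They generate an $\mfrak_R$-primary ideal, so the same is true of the elements of $\mfrak_R$. Moreover $|u_i|\le1$. Hence the preimage of $V$ is affinoid and relatively compact in itself over $V$. It is thus proper over $V$, and so finite \cite[9.6.2, 9.6.3]{BGR}.

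The image $H$ of $X_f$ is therefore a closed analytic subset of $B\times\Abb^1$. It does not meet $|y|<1$, and by Proposition \ref{basic}\,(i) its components have dimension at least $\dim B$. So $H$ is empty or of pure codimension one, and its ideal sheaf is invertible.

We claim that this ideal sheaf has a generator $P=1+\sum_{i\ge1}c_iy^i$ with $c_i\in\Ocal(B)$. Over $\C_p$, exhaust each component of $B\times\Abb^1$ by closed polydiscs $B_\nu\times\{|y|\le p^\nu\}$. Tate algebras are factorial, so on the $\nu$-th polydisc there is a generator $P_\nu$, which we normalize by $P_\nu(b,0)=1$. There $P_{\nu+1}/P_\nu$ is a unit which equals $1$ at $y=0$, and hence $|P_{\nu+1}/P_\nu-1|\le p^{-\nu}|y|$. So the $P_\nu$ converge to a generator $P$. It is unique, as a unit on $\Abb^1$ is constant. Hence it is Galois invariant and defined over $L$.

The zeros of $P(b,\cdot)$ are the values of $1/fu$ on $X_f\cap\beta^{-1}(b)$. The Newton polygon gives
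\[\sup_{x\in\beta^{-1}(b)}|fu(x)|=\sup_{i\ge1}|c_i(b)|^{1/i}\qquad\text{for all }b\in B,\]
an empty supremum being $0$. In particular $|c_i|\le1$ on $B$.

It remains to see that $|c_i|$ has the same supremum on $\Ubb^m\times\Sigma$ as on $B$. Start from any point of $B$ and let a single coordinate $w$ of $\Wcal^d$ vary. Then $c_i$ becomes a bounded power series in $w$ over a finite extension of $L$. By Weierstrass preparation, its absolute value tends to its supremum as $|w|\to1$. So we can replace $w$ by $\zeta-1$, for any root of unity $\zeta$ of sufficiently large $p$-power order, with an arbitrarily small loss in $|c_i|$. Treating the coordinates of $\Wcal^d$ one after the other, with increasing orders, we arrive in $\Ubb^m\times\Sigma$.
\end{proof}

\subsection{End of the proof}
We need the density of crystalline points in the following form. Let $q$ be the cardinality of the residue field of $K$.

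\begin{theo}[Nakamura; B\"ockle--Iyengar--Pa\v{s}k\=unas]\label{crystalline}
The crystalline points whose Frobenius eigenvalues $\lambda_1,\dots,\lambda_d$ satisfy $\lambda_i/\lambda_j\notin\{1,q\}$ for $i\neq j$ are Zariski-dense in $\Xfrak$.
\end{theo}

Under the hypotheses of \cite{HS} this is \cite[Theorem 1.1 and \S4]{Nakamura}; the framing only multiplies the deformation space by a polydisc. In general, the crystalline points of varying regular weight are dense by \cite[Theorem 1.1]{BIP2}, and the condition on the eigenvalues holds on a dense subset of each crystalline deformation space of regular weight \cite[\S2.2]{BHS2}.

A point as in Theorem \ref{crystalline} is trianguline, with $\delta_i$ the product of an algebraic character and the unramified character sending $\varpi$ to $\lambda_i$. This parameter is regular. So the image of $X$ is Zariski-dense in $\Xfrak$.

\begin{proof}[Proof of Theorem \ref{main}]
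Let $f\in R$ vanish at all crystabelline points of weight ${\bf k}$, and put $\mu=\sup_X|fu|\le1$. Let $x\in\omega^{-1}(\Sigma)$. By Lemma \ref{companion}, either $f(x)=0$, or there is $x'\in X$ with $f(x')=f(x)$ and $|u(x)|\le|\varpi|\,|u(x')|$. In both cases $|fu(x)|\le|\varpi|\mu$. Theorem \ref{maximum} gives $\mu\le|\varpi|\mu$, so $\mu=0$.

Thus $f$ vanishes on $X$, and hence at every point of $\Xfrak$. These points account for all closed points of the Jacobson scheme $\Spec R[1/p]$, which proves the first assertion. If $\bar\rho$ is absolutely irreducible, then $R$ is a power series ring over $R_{\bar\rho}$. So $\Spec R[1/p]\to\Spec R_{\bar\rho}[1/p]$ is surjective, and the second assertion follows.
\end{proof}

\end{document}
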